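# Almost Every Position Matrix Is Easy: Counting and Sampling Its Elections in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A position matrix records how many voters rank each candidate on each position. Counting the elections that realize such a matrix is #P-complete, and no efficient way of sampling them has been known. We show that approximate counting and sampling are easy for almost all inputs, whatever the number $m$ of candidates and the number $n$ of voters. Given the position matrix of any election outside a $\delta$ fraction, our algorithm counts and uniformly samples its realizations with error $\varepsilon$, in time polynomial in $m$, $n$, $1/\varepsilon$, and $1/\delta$. We then turn to biased electorates. For a family of statistical cultures that comes arbitrarily close to every point of the map of elections, we solve both problems in polynomial time for each fixed $\varepsilon$ and $\delta$.

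## 1 Introduction

A position matrix summarizes an election by saying how often each candidate takes each position. It determines the winners under all positional scoring rules, as well as the place of the election on the map of elections (Szufa et al., 2020). To find out what else it tells us, one would like to draw a uniformly random election with a given matrix.

Boehmer et al. (2023) raised this sampling problem. They proved that exact counting of the realizations is #P-complete, even for three voters, and left open whether one can sample efficiently, even approximately. Their experiments use a heuristic that repeatedly removes a random vote from the matrix and has no guarantee on its output.

The problem is older in other fields. Diaconis and Sturmfels (1998) needed such samples for conditional tests on ranked data. In graph terms, one has to sample an $n$-edge-coloring of an $n$-regular bipartite multigraph. Connected Markov chains are available (Diaconis and Sturmfels, 1998; Hong and Miklós, 2021; see also Jacobson and Matthews, 1996), but these works give no polynomial mixing bounds. Permanent inequalities determine the number of realizations up to exponential factors (see, e.g., Huang et al., 2023).

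We solve the problem on typical inputs, with no assumption on the relative sizes of $m$ and $n$. Our first result (Theorem 1) is a fully polynomial approximation scheme and sampler that works for all but a $\delta$ fraction of elections, with polynomial dependence on $1/\delta$. The algorithm also removes one vote at a time, but it weights the votes by the entries of the matrix. It clones the runs whose remaining matrix has a large permanent, and drops some of the others. This is an instance of the "go with the winners" method of Aldous and Vazirani (1994).

The analysis compares the position matrix of a random election with the configuration model. For a fixed number of voters, such comparisons are classical (Janson, 1995; Molloy et al., 1997). We need a second-moment bound that is uniform in both parameters. Nezami (2021) related this second moment to the permanent of a Gaussian matrix, showed that it is symmetric in $m$ and $n$, and conjectured that it is below $2$ for $m,n\ge3$. Facchi et al. (2026) computed its asymptotics when one parameter is fixed. We prove the uniform bound that we need, without the conjectured constant.

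Uniformly random elections occupy a small part of the map. Hence, in our second result (Theorem 2) we allow cultures where candidates have different affinities for different positions, such as the footrule and Spearman variants of the Mallows model. We show that a suitably weighted removal procedure is within relative entropy $O(\log mn)$ of the uniform distribution, on average. This gives polynomial-time counting and sampling for each fixed accuracy.

Both results are average-case ones. In the second, the algorithm is told the culture, and the degree of the polynomial depends on the accuracy.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. For a matrix $A$, by $\operatorname{per}A$ and $\|A\|$ we mean its permanent and its operator norm. The entrywise product is denoted by $\circ$, and $J_k$ is the $k\times k$ all-ones matrix. The letters $C$ and $c$ denote positive constants that may change from line to line. In Section 4 and Appendix B they may depend on the parameter $\kappa$ defined below.

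### 2.1 Position Matrices and Their Realizations

Rows of our matrices correspond to $m\ge2$ positions and columns to $m$ candidates. A cell is also called an *edge*. A *vote* is a perfect matching between rows and columns, and we identify it with its permutation matrix. An *election* is a sequence $(\pi_1,\dots,\pi_n)$ of votes. It *realizes* the *position matrix* $X=\pi_1+\dots+\pi_n$, and $X/n$ is its *frequency matrix*.

Let $\mathcal M_k$ be the set of nonnegative integer $m\times m$ matrices whose rows and columns sum to $k$. Each $X\in\mathcal M_k$ has a realization, and one can be found in polynomial time by removing perfect matchings. We write $Z(X)$ for the number of realizations. We also put
$$X!=\prod_eX_e!,\qquad A^X=\prod_eA_e^{X_e},$$
so that $\operatorname{per}A=\sum_\pi A^\pi$.

In the problem #Realizations of Boehmer et al. (2023), elections that differ only in the order of votes are identified. We call this the *multiset variant*.

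### 2.2 Statistical Cultures

A positive $m\times m$ matrix $w$ defines a *culture*: the votes are independent and each has distribution $\mu(\pi)=w^\pi/\operatorname{per}w$. The matrix $w=J_m$ gives impartial culture, i.e., a uniformly random election. Under each of these cultures, an election conditioned on its position matrix is uniform among the realizations.

**Definition 1.** A matrix $w$, and its culture, is *$\kappa$-tame* if all entries of $w$ lie in $[1,\kappa]$ and its singular values sum to at most $\kappa m$.

**Example 1.** Fix $\beta>0$. The matrices $w_{ij}=e^{\beta-\beta|i-j|/m}$ and $w_{ij}=e^{\beta-\beta(i-j)^2/m^2}$ define the footrule and Spearman variants of the Mallows model. They are positive semidefinite with trace $e^\beta m$, so they are $e^\beta$-tame. If $w$ has entries in $[1,\kappa]$ and at most $r$ distinct columns, then it has rank at most $r$ and is $\kappa\sqrt r$-tame.

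### 2.3 Approximate Counting and Sampling

**Definition 2.** A randomized algorithm *$\varepsilon$-solves* a position matrix $X$ if it outputs

1. a number that lies within $(1\pm\varepsilon)Z(X)$ with probability at least $1-\varepsilon$, and
2. a realization of $X$ whose distribution is within total variation distance $\varepsilon$ of the uniform one.

Both of our algorithms produce weighted lists of elections.

**Lemma 1.** *Consider a random list of realizations of $X$ with positive weights, where each realization has expected total weight $1$. Let $\widehat Z$ be the weight of the whole list, and put $\operatorname{err}(X)=\mathbb E|\widehat Z/Z(X)-1|$. Return $\widehat Z$ and a member of the list chosen in proportion to its weight (or any realization, if the list is empty). If $\operatorname{err}(X)\le\varepsilon^2\le 1$, then this $\varepsilon$-solves $X$.*

*Proof.* The first requirement follows from Markov's inequality. Let $\mathcal A$ be a set of realizations and let $\widehat Z_{\mathcal A}$ be its weight on the list. The uniform probability of $\mathcal A$ is $\mathbb E\widehat Z_{\mathcal A}/Z(X)$. The output lies in $\mathcal A$ with probability at least $\mathbb E[\widehat Z_{\mathcal A}/\widehat Z;\ \widehat Z>0]$. As $\widehat Z_{\mathcal A}\le\widehat Z$, the former exceeds the latter by at most $\operatorname{err}(X)$. ∎

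We use the following theorem of Jerrum et al. (2004). Let $A$ be a nonnegative rational matrix with positive permanent. In time polynomial in its size and $1/\xi$, one can estimate $\operatorname{per}A$ within a factor $1\pm\xi$ with probability $1-\xi$, and one can sample from the distribution $A^\pi/\operatorname{per}A$ with total variation error $\xi$.

We first describe *idealized* algorithms, which perform these two tasks exactly. Let $\varepsilon,\delta\in(0,1)$ and $\eta=\delta\varepsilon^2/8$. By Lemma 1 and Markov's inequality, a random matrix $X$ is $\varepsilon$-solved with probability at least $1-\delta$ if the following hold:

- **(i)** The idealized algorithm has $\mathbb E_X\operatorname{err}(X)\le\eta$.
- **(ii)** The implemented algorithm can be coupled with the idealized one so that they return the same election, and numbers that agree within a factor $1\pm\eta$, except with probability $\eta$ (averaged over $X$).

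## 3 Counting and Sampling for Almost All Elections

Our first main result is the following.

**Theorem 1.** *There is an algorithm that, given $X\in\mathcal M_n$ and $\varepsilon,\delta\in(0,1)$, runs in time polynomial in $m$, $n$, $1/\varepsilon$, and $1/\delta$, and has the following property. For all $m$ and $n$, it $\varepsilon$-solves the position matrices of all but a $\delta$ fraction of the $m!^n$ elections. If $n^2\le m!$, the same holds for counting and sampling in the multiset variant.*

### 3.1 Preparing for the Proof of Theorem 1

We compare two distributions on $\mathcal M_k$:
$$p_k(X)=\frac{Z(X)}{m!^k},\qquad \nu_k(X)=\frac{k!^{2m}}{(mk)!\,X!}.$$
The first is that of the position matrix of a uniformly random election. The second is the *configuration model*: we take $k$ copies of each row and each column, match them uniformly at random, and count the edges in each cell. Put
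$$R_k(X)=\frac{p_k(X)}{\nu_k(X)},\qquad \Lambda(m,k)=\mathbb E_{\nu_k}R_k^2 .$$

**Proposition 1.** *There are constants $C$ and $m_0$ such that $\Lambda(m,n)\le(mn)^C$ for all $m\ge2$ and $n\ge1$, and $\Lambda(m,n)\le C$ for all $m,n\ge m_0$.*

The proof is in Appendix A. The proposition already tells us how much freedom a typical matrix leaves. Under $p_n$ we have $\Pr(R_n<t)\le t$ and $\Pr(R_n>t)\le\Lambda(m,n)/t$. So, for $m,n\ge m_0$ and all but a $\delta$ fraction of elections, $Z(X)$ is within a factor $C/\delta$ of
$$\frac{m!^n\,n!^{2m}}{(mn)!\,X!}.$$

Next, let $a_k=k^{2m}/\binom{mk}{m}$. If $X\in\mathcal M_k$ and $X-\pi\ge0$, then $X!=X^\pi\,(X-\pi)!$. Direct calculation gives
$$\nu_k(X)\,\frac{X^\pi}{a_k}=\frac{\nu_{k-1}(X-\pi)}{m!},\qquad a_1\cdots a_k=\frac{k!^{2m}\,m!^k}{(mk)!}.\tag{1}$$

### 3.2 The Proof of Theorem 1

**The algorithm.** We grow a random tree whose root holds the input matrix $X$. A node that holds $X'\in\mathcal M_k$, where $k\ge1$, is processed as follows:

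1. Compute $\rho=\operatorname{per}(X')/a_k$. Give the node $K=\lfloor\rho+U\rfloor$ children, where $U$ is uniform on $[0,1)$.
2. Independently for each child, draw a vote $\pi$ with probability $(X')^\pi/\operatorname{per}X'$. The child holds $X'-\pi$.

A *leaf* is a node at depth $n$. The votes on its path form a realization of $X$. We grow $s$ independent trees and list all their leaves, each with weight $a_1\cdots a_n/(s\,X!)$.

Consider a realization $(\pi_1,\dots,\pi_n)$ and put $X_k=\pi_1+\dots+\pi_k$. In a single tree, the expected number of leaves reached by drawing $\pi_n,\dots,\pi_1$ is
$$\prod_{k=1}^n \frac{X_k^{\pi_k}}{a_k}=\frac{X!}{a_1\cdots a_n}.$$
Hence Lemma 1 applies. By (1), the number $L$ of leaves in one tree has expectation $R_n(X)$.

**The error.** Let $q_k(X)$ be the second moment of the number of leaves in a tree grown from $X\in\mathcal M_k$. We have $\mathbb EK=\rho$ and $\mathbb EK(K-1)\le\rho^2$. Also, $R_k(X)=\rho\,\mathbb E_\pi R_{k-1}(X-\pi)$. Thus
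$$q_k(X)\le\sum_{\pi\le X}\frac{X^\pi}{a_k}\,q_{k-1}(X-\pi)+R_k(X)^2.$$
We average over $X\sim\nu_k$. By (1), we obtain $\mathbb E_{\nu_k}q_k\le\mathbb E_{\nu_{k-1}}q_{k-1}+\Lambda(m,k)$. So the second moments add up over the levels, and Proposition 1 gives $\mathbb E_{\nu_n}q_n\le(mn)^C$.

Let $\bar L$ be the average number of leaves in the $s$ trees. Then $\widehat Z/Z(X)=\bar L/R_n(X)$, and
$$\mathbb E_{p_n}\operatorname{err}(X)=\mathbb E_{\nu_n}|\bar L-R_n(X)|\le\sqrt{(mn)^C/s}.$$
Condition (i) holds for $s=\lceil(mn)^C/\eta^2\rceil$.

**The running time.** If $X\sim\nu_n$, then by (1) each level of each tree has one node in expectation. By the Cauchy–Schwarz and Markov inequalities, for $X\sim p_n$ the trees have more than $T$ nodes in total with probability at most $\sqrt{\Lambda(m,n)\,s(n+1)/T}$. We choose a polynomially bounded $T$ that makes this at most $\eta/2$. If the trees would exceed $T$ nodes, we stop and return an arbitrary number and realization.

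We run the algorithms of Jerrum et al. with accuracy $\xi$. A node with $\rho\le2T$ gets a wrong number of children with probability $O(\xi T)$. A node with $\rho>2T$ causes a stop unless the estimate fails. Each vote is drawn with error at most $\xi$. The total coupling error is $O(\xi T^2)$, so (ii) holds for an inverse-polynomial $\xi$.

**The multiset variant.** If each vote $\pi$ occurs $N_\pi$ times in an election, put $\omega=\prod_\pi N_\pi!$. We multiply the weight of each leaf by $\omega/n!$, so that each multiset has expected weight $1$.

Let $L_\omega$ be the sum of $\omega$ over the leaves of a tree, and let $R_\omega(X)\ge R_n(X)$ be its expectation. The average error is at most $\mathbb E_{\nu_n}|\bar L_\omega-R_\omega|$. We split the leaves according to whether $\omega\le t$. This bounds the error by
$$t\sqrt{(mn)^C/s}+2\,\mathbb E[\omega^2]/t,$$
where the last expectation is over a uniformly random election.

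Let $\theta=m!$ and $x_0=n/\theta\le1/n$. Since $\sum_{j=2}^nj!\,n^{2-j}\le8$, we have
$$\mathbb E\omega^2=\frac{n!}{\theta^n}\,[x^n]\Big(\sum_{j=0}^nj!\,x^j\Big)^{\theta}\le\frac{n!}{n^n}(1+x_0+8x_0^2)^\theta\le e^9\sqrt n .$$
So polynomially bounded $t$ and $s$ give (i). The proof of (ii) is unchanged. ∎

## 4 Counting and Sampling Across the Map

We now consider biased electorates. We assume that the entries of $w$ are given with polynomially many bits.

**Theorem 2.** *For each $\kappa$ there are a constant $C$ and an algorithm that, given a $\kappa$-tame matrix $w$, a matrix $X\in\mathcal M_n$, and $\varepsilon,\delta\in(0,1)$, runs in time $(mn)^{C/(\delta\varepsilon^2)}$ and has the following property. For all $m$ and $n$, if $X$ is the position matrix of $n$ votes from the culture of $w$, then with probability at least $1-\delta$ over $X$ the algorithm $\varepsilon$-solves $X$.*

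Before the proof, we show that tame cultures reach every part of the map. The positionwise distance between frequency matrices is the smallest total earthmover's distance between matched columns. The map has diameter of order $m^2$ in this distance. Here and later we use the van der Waerden bound: $\operatorname{per}A\ge m!/m^m$ for each bistochastic $m\times m$ matrix $A$ (Egorychev, 1981; Falikman, 1981).

**Proposition 2.** *For each $\gamma>0$ there is a $\kappa$ such that, for all large $m$, every frequency matrix is within positionwise distance $\gamma m^2$ of the expected frequency matrix of some $\kappa$-tame culture.*

*Proof.* Cut the positions into $r$ intervals of nearly equal length. Group the candidates into $r'=O_r(1)$ types, so that the distributions over the intervals of two candidates of one type differ by at most $1/r$ in $\ell_1$. Average the matrix over each (interval, type) block, and mix the result with weight $1/r$ of $J_m/m$. We get a bistochastic matrix $\tilde w$ within distance $O(m^2/r)$. Its entries lie in $[1/(rm),2r/m]$, so $rm\tilde w$ is tame by Example 1.

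Let each row $i$ independently pick column $j$ with probability $\tilde w_{ij}$. Condition on each type $b$ being picked exactly $m_b$ times, where $m_b$ is its size. The block counts are then distributed as those of a vote from the culture. The condition has probability
$$\operatorname{per}(\tilde w)\prod_b\frac{m_b^{m_b}}{m_b!}\ge(e\sqrt m)^{-r'}.$$
By Hoeffding's inequality, the expected block counts of a vote are therefore within $o(m)$ of the block sums of $\tilde w$. The expected frequency matrix is constant on blocks, so it is within distance $o(m^2)$ of $\tilde w$. ∎

### 4.1 Preparing for the Proof of Theorem 2

For bounded $m$, dynamic programming over at most $(n+1)^{m^2}$ matrices solves both problems. So we assume that $m$ is large in terms of $\kappa$.

Let $Y_e=\Pr_{\pi\sim\mu}(e\in\pi)$ and $V_e=w_e/Y_e$. Exchanging two columns in a vote changes its weight by a factor of at most $\kappa^2$, so $\kappa^{-2}\le mY_e\le\kappa^2$. The key estimate, proved in Appendix B, is the following.

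**Proposition 3.** *If $X_k$ is the sum of $k\ge1$ independent votes from a $\kappa$-tame culture, then*
$$\mathbb E\operatorname{per}(V\circ X_k)\le\operatorname{per}(w)\cdot\frac{m^m}{m!}\,a_k\cdot\exp\Big(\frac Ck+\frac{C\log m}{k^2}\Big).$$

The error terms in the exponent sum to $O(\log mn)$ over $k\le n$.

We also need the weighted configuration model $\nu(X)=Y^X/(X!\,\mathcal N)$ on $\mathcal M_n$. Its normalizing constant is $\mathcal N=\operatorname{per}(Y\otimes J_n)/n!^{2m}$.

**Lemma 2.** $\displaystyle\mathcal N\le(mn)^C\frac{(mn)!}{m^{mn}\,n!^{2m}}$.

*Proof.* Let $N=mn$ and $r=\lfloor N/\kappa^2\rfloor$. The matrix $Y\otimes J_n/n$ is bistochastic, with entries at most $1/r$. So each of its rows is a convex combination of vectors with exactly $r$ nonzero entries, all equal to $1/r$. By the theorem of Bregman (1973), an $N\times N$ zero-one matrix with row sums $r$ has permanent at most $r!^{N/r}$. By multilinearity,
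$$\operatorname{per}(Y\otimes J_n/n)\le(r!/r^r)^{N/r}\le N^Ce^{-N}\le N^CN!/N^N.$$
Multiplying by $n^N$ gives the claim. ∎

### 4.2 The Proof of Theorem 2

A *run* starts from $X_n=X$. For $k=n,\dots,1$, it draws $\pi_k$ with probability $(V\circ X_k)^{\pi_k}/\operatorname{per}(V\circ X_k)$ and sets $X_{k-1}=X_k-\pi_k$. It produces a given realization $\mathcal E$ with probability
$$Q(\mathcal E)=\frac{V^X\,X!}{W(\mathcal E)},\qquad\text{where }\ W(\mathcal E)=\prod_{k=1}^n\operatorname{per}(V\circ X_k).$$
We perform $s$ independent runs and list their results with weights $1/(s\,Q(\mathcal E))$. Lemma 1 applies. Following Chatterjee and Diaconis (2018), we bound the necessary $s$ through relative entropy.

Let $\varrho(\mathcal E)=1/(Z(X)Q(\mathcal E))$. The position matrix of an election from the culture has distribution $p(X)=Z(X)w^X/(\operatorname{per}w)^n$. Substituting, we get
$$\varrho(\mathcal E)=\frac{W(\mathcal E)\,\mathcal N}{(\operatorname{per}w)^n}\cdot\frac{\nu(X)}{p(X)}.$$

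Now draw $\mathcal E$ from the culture. Then each $X_k$ is a sum of $k$ independent votes, and $\mathbb E\log(\nu(X)/p(X))\le0$. Jensen's inequality, Proposition 3, Lemma 2, and (1) give
$$\mathbb E\log\varrho\le\log\Big(\mathcal N\,\frac{m^{mn}}{m!^n}\,a_1\cdots a_n\Big)+C\log(mn)\le C\log(mn).$$
Since $\mathbb E[1/\varrho]=1$, the negative part of $\log\varrho$ has expectation at most $1$. Hence, for $T>1$, we have $\Pr(\varrho>T)\le C\log(mn)/\log T$.

The ratio $\widehat Z/Z(X)$ is the average of $\varrho$ over the $s$ runs. In one run, the variable $\varrho\,\mathbf 1[\varrho\le T]$ has variance at most $T$. The variable $\varrho\,\mathbf 1[\varrho>T]$ has expectation equal to the fraction of realizations with $\varrho>T$. Therefore
$$\mathbb E_X\operatorname{err}(X)\le\sqrt{T/s}+C\log(mn)/\log T.$$
So (i) holds for $T=(mn)^{2C/\eta}$ and $s=\lceil4T/\eta^2\rceil$.

Finally, each $Y_e$ is a ratio of permanents. If we compute $Y$, the other permanents, and the random votes with accuracy $\xi$, then the implemented runs agree with the idealized ones, and their weights agree within a factor $1+O(mn\xi)$, except with probability $O(sm^2n\xi)$. Taking $\xi=c\eta/(sm^2n)$ gives (ii). ∎

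## 5 Conclusions

Although counting the realizations of a position matrix is #P-complete, approximate counting and sampling take polynomial time for almost every election. For each fixed accuracy, this remains true for cultures spread across the whole map. In both cases it suffices to correct the natural vote-by-vote heuristic using permanents.

Our theorems say nothing about any particular matrix, and the algorithms do not certify that their input is typical. It would be interesting to make Theorem 2 fully polynomial, to remove its need to know the culture, and to treat the multiset variant for $n^2>m!$.

# Appendix

## A Additional Material for Section 3

### A.1 Gaussian Permanents

Let $G$ be an $m\times m$ matrix of independent standard complex Gaussians. We have $(\operatorname{per}G)^n=\sum_XZ(X)G^X$. The monomials $G^X$ are orthogonal and $\mathbb E|G^X|^2=X!$. Hence
$$\Lambda(m,n)=\frac{(mn)!}{m!^{2n}\,n!^{2m}}\;\mathbb E|\operatorname{per}G|^{2n}.\tag{2}$$
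By the moment-size duality of Nezami (2021, Section 1.1), the expectation in (2) does not change when $m$ and $n$ are exchanged. So we assume that $n\ge m$.

Carlen et al. (2006) proved that $|\operatorname{per}G|\le m!\,m^{-m/2}\prod_i\|g_i\|$, where the $g_i$ are the rows of $G$. As $\mathbb E\|g_i\|^{2n}=n!\binom{n+m-1}{m-1}$ and $(mn)!\le m^{mn}n!^m$, this gives $\Lambda(m,n)\le(n+1)^{m^2}$. That settles the case of bounded $m$. It remains to show that $\Lambda(m,n)\le C$ for $n\ge m\ge m_0$, where $m_0$ is a large constant.

We use two standard representations of the permanent. First, $\operatorname{per}A=\langle\mathbf s,A^{\otimes m}\mathbf s\rangle$, where $\mathbf s$ is the normalized symmetrization of the tensor product of the $m$ basis vectors. It follows that the permanent is monotone on positive semidefinite matrices, that $|\operatorname{per}A|\le\|A\|^m$, and that
$$|\operatorname{per}A|^2\le\operatorname{per}\big((AA^*)^{1/2}\big)\operatorname{per}\big((A^*A)^{1/2}\big).\tag{3}$$

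Second, let $\xi,\xi'$ be jointly circular complex Gaussian vectors. By Wick's formula, $\mathbb E\prod_{i\in I}\xi_i\prod_{j\in J}\overline{\xi'_j}$ is the permanent of the matrix $(\mathbb E\xi_i\overline{\xi'_j})_{i\in I,j\in J}$, or zero if $|I|\ne|J|$. Also, $\mathbb E\|\xi\|^{2j}=j!\,h_j$, where $h_j$ is the complete homogeneous symmetric polynomial in the eigenvalues of the covariance matrix.

### A.2 Permanents Near a Matrix of Rank One

For a unit vector $u\in\mathbb C^m$, put $y_i=m|u_i|^2$ and
$$D_\tau(u)=-\sum_i\log\big(\tau+(1-\tau)y_i\big),\qquad D=D_0,\qquad\alpha(u)=\sum_i\Big(\frac1{y_i}-1\Big).$$
As a function of $\tau\in[0,1]$, $D_\tau$ is nonnegative and convex, and it vanishes at $1$. So it is nonincreasing.

For $0\preceq H\preceq I$ with $Hu=0$, put
$$F_u(H)=\frac{m^m}{m!}\operatorname{per}(uu^*+H).$$
We write $F_u(t)$ when $H=t(I-uu^*)$. The estimate in part (c) below uses Wick's formula with the AM–GM inequality, much as in the work of Han and Niles-Weed (2024).

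**Lemma 3.** *Let $m\ge100$.*

*(a) If $0\le t\le1/4$ and $2t\le\tau\le1$, then $F_u(t)\le e^{2mt^2}\big(e^{-D_\tau(u)}+e^{-m/20}\big)$.*

*(b) If all $y_i$ are positive and $0\le t\le1/2$, then $F_u(t)/F_u(0)\le e^{2mt^2+2\alpha(u)t}$. The coefficient of $t$ in $F_u(t)/F_u(0)$ is $\alpha(u)$.*

*(c) If $m^{-1/2}\le t\le1/2$ and $H$ has eigenvalues $\lambda_l$, then $F_u(H)\le\exp\big(2mt^2+2\sqrt m\sum_{\lambda_l>t}\lambda_l^2\big)$.*

*Proof.* We use $(1-t)e^{t/(1-t)}\le e^{2t^2}$ throughout. Expanding along the diagonal,
$$\operatorname{per}\big(tI+(1-t)uu^*\big)=\sum_{S\subseteq[m]}t^{m-|S|}(1-t)^{|S|}|S|!\prod_{i\in S}\frac{y_i}m.\tag{4}$$

(a) The sum (4) equals $\int_0^\infty e^{-x}\prod_i(t+(1-t)xy_i/m)\,dx$. The substitution $z=t+(1-t)x/m$ gives
$$F_u(t)=(1-t)^me^{mt/(1-t)}\,\mathbb E\big[e^{-D_{t/z}(u)};\ z\ge t\big],$$
where $mz/(1-t)$ has the gamma distribution with shape $m+1$. If $z\ge1/2$, then $D_{t/z}\ge D_\tau$. By the Chernoff bound, $\Pr(z<1/2)\le e^{-m/20}$.

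(b) Let $E_j$ be the $j$-th elementary symmetric polynomial in the numbers $1/y_i$. By (4),
$$\frac{F_u(t)}{F_u(0)}=\sum_j(mt)^j(1-t)^{m-j}\frac{(m-j)!}{m!}E_j .$$
This gives the coefficient of $t$. Maclaurin's inequality says that $E_j\le\binom mj(1+\alpha(u)/m)^j$. So the sum is at most $(1-t)^me^{(m+\alpha(u))t/(1-t)}$.

(c) We have $uu^*+H\preceq tI+K$, where $K=(1-t)uu^*+(H-tI)_+$. Let $\xi$ be Gaussian with covariance $K$. Then
$$\operatorname{per}(tI+K)=\mathbb E\prod_i(t+|\xi_i|^2)\le\mathbb E\Big(t+\frac{\|\xi\|^2}m\Big)^m=\frac{m!}{m^m}\sum_{j=0}^m\frac{(mt)^{m-j}}{(m-j)!}h_j .$$
Since $\lambda_l-t\le(1-t)\lambda_l$, we have $h_j\le(1-t)^j\prod_{\lambda_l>t}(1+\lambda_l+\dots+\lambda_l^m)$. The factor for $\lambda_l$ is at most $e^{2\lambda_l}$ if $\lambda_l\le1/2$, and at most $m+1\le e^{\sqrt m/2}$ otherwise. In both cases it is at most $e^{2\sqrt m\lambda_l^2}$. Summing over $j$ completes the proof. ∎

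### A.3 Proof of Proposition 1

**Step 1: Separating the top singular value.** The squared singular values of $G$ have joint density
$$\frac{\prod_{i<j}(x_i-x_j)^2\,e^{-\sum_i x_i}}{m!\prod_{j<m}j!^2}.$$
We single out the largest one, $x$, and bound the factors $(x-x_j)^2$ by $x^2$. The remaining factors form, up to a constant, the density for size $m-1$. By unitary invariance,
$$\mathbb E|\operatorname{per}G|^{2n}\le\frac{(mn+2m-2)!}{(m-1)!^2}\Big(\frac{m!}{m^m}\Big)^{2n}\mathbb E\big[|\Phi|^{2n};\ \|B\|\le1\big],\tag{5}$$
where $\Phi=\frac{m^m}{m!}\operatorname{per}(uv^*+B)$ and the random variables are as follows. The number $x$ is gamma distributed with shape $mn+2m-1$. Independently, $u$ and $v$ are independent uniform unit vectors. Finally, $B=N/\sqrt x$, where $N$ is a standard complex Gaussian map from $v^\perp$ to $u^\perp$.

The vector $y/m$ is uniform on the simplex. The Dirichlet integral and Stirling's formula give, for $s\ge1$,
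$$I(s):=\mathbb Ee^{-sD(u)}=\frac{m^{ms}\,\Gamma(s+1)^m\,(m-1)!}{\Gamma(ms+m)}=\beta_m\,s^{-(m-1)/2}e^{O(m/s)},\tag{6}$$
where $\beta_m=(m-1)!\,(2\pi)^{(m-1)/2}m^{1/2-m}\ge e^{-m}$. In particular, $I(n)\ge(Cn)^{-m}$. We will show that
$$\mathbb E\big[|\Phi|^{2n};\ \|B\|\le1\big]\le C\,I(n)^2.\tag{7}$$
This suffices, because (2) and (5)–(7) give
$$\Lambda(m,n)\le C\,\frac{(mn+2m-2)!\,(mn)!}{(mn+m-1)!^2}\le C\Big(1+\frac1n\Big)^m\le Ce.$$

**Step 2: Discarding distant matrices.** If $\|B\|\le1$, then $|\Phi|\le e^m$. Also, $\Pr(x<e^{-4}mn)\le e^{-3mn}$. So such values of $x$ contribute at most $e^{-mn}\le I(n)^2$ to (7). From now on we fix $x\ge e^{-4}mn$.

Let $t_0=30/\sqrt m$. Let $\Delta=\Delta(B)$ be the Frobenius distance from $B$ to the set of maps of norm at most $t_0$. In terms of the singular values of $B$, we have $\Delta^2=\sum_l(\lambda_l-t_0)_+^2$. As $t_0\sqrt x\ge4\sqrt m$, we have $\Pr(\Delta=0)\ge1/2$. Gaussian concentration gives $\Pr(x\Delta^2>r)\le e^{-r}$. Consequently,
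$$\mathbb Ee^{x\Delta^2/2}\le2,\qquad\mathbb E\big[e^{x\Delta^2/2};\ x\Delta^2>r\big]\le2e^{-r/2}.\tag{8}$$
By (3) and Lemma 3(c) with $t=2t_0$,
$$|\Phi|\le Ce^{8\sqrt m\,\Delta^2}\qquad\text{whenever }\|B\|\le1.\tag{9}$$
By (8) and (9), the region $\Delta>m^{-1/3}$ contributes at most $C^n\exp(-cnm^{1/3})\le I(n)^2$.

Now let $\Delta\le m^{-1/3}$. Then $\|B\|\le t_0+\Delta\le2m^{-1/3}$. Put $\tau=4m^{-1/3}$ and $b(u)=e^{-D_\tau(u)}+e^{-m/20}\le2$. By (3) and Lemma 3(a),
$$|\Phi|^2\le e^{8m(t_0^2+\Delta^2)}\,b(u)b(v).$$
Let $\theta=10^{-3}$. We use this bound for $|\Phi|^{2\theta n}$, and (9) for $|\Phi|^{2(1-\theta)n}$. Since $8\theta+16/\sqrt m\le e^{-4}/2$, we get
$$|\Phi|^{2n}\le C^ne^{x\Delta^2/2}\big(b(u)b(v)\big)^{\theta n}.\tag{10}$$

The map $y\mapsto(1+y)/2$ sends the simplex $\{y\ge0:\sum_i y_i=m\}$ into itself with Jacobian $2^{1-m}$. Hence $\mathbb Ee^{-sD_\tau}\le\mathbb Ee^{-sD_{1/2}}\le2^mI(s)$. With (6), this gives $\mathbb E\,b(u)^{\theta n/2}\le C^nI(n)$.

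For $K\ge1$, consider the region where $\Delta>K/\sqrt m$ or $\min(b(u),b(v))\le e^{-K}$. By (8), (10), and the last estimate, it contributes at most $C^ne^{-cKn}I(n)^2$, where $C$ and $c$ do not depend on $K$. We fix a constant $K$ that makes this at most $I(n)^2$.

**Step 3: The main region.** Fix $u$ and $v$ with $b(u),b(v)>e^{-K}$. Put $z_i=\tau+(1-\tau)y_i$. Then
$$\sum_i(z_i-1-\log z_i)=D_\tau(u)\le K+1,$$
and all terms are nonnegative. As $\tau$ is small, we get $c\le y_i\le C$ and $\sum_i(y_i-1)^2\le C$. Therefore
$$\alpha(u)=\sum_i\frac{(y_i-1)^2}{y_i}\le C\,D(u)\le C.$$
The same holds for $v$.

We view $\Phi$ as a polynomial in $N$, and put $\psi=\Phi/\Phi(0)$. Here $|\Phi(0)|^2=e^{-D(u)-D(v)}\ge c$. It remains to integrate over
$$\mathcal K=\{N:\Delta(N/\sqrt x)\le K/\sqrt m\}.$$
This set is convex, is invariant under multiplication by unit complex numbers, and has probability at least $1/2$. Let $\mathbb E_{\mathcal K}$ denote expectation conditioned on it. Let $g=3n\|\partial\psi\|_F$, where $\partial\psi$ is the matrix of complex partial derivatives with respect to $N$.

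*Claim 1: $g$ is $(C/\sqrt m)$-Lipschitz on $\mathcal K$.* By (9), we have $|\psi|\le C$ whenever $B$ is within Frobenius distance $m^{-1/4}$ of $\mathcal K/\sqrt x$. By Cauchy's estimate, second derivatives of $\psi$ in unit directions are at most $C\sqrt m$ in the variable $B$. In the variable $N$ they are at most $C\sqrt m/x\le C/(n\sqrt m)$. This proves the claim.

*Claim 2: $\mathbb E_{\mathcal K}g^2\le C+C(n/m)D(u)$.* The space of symmetric $m$-tensors is an orthogonal sum of copies of $\operatorname{Sym}^j(u^\perp)$, $0\le j\le m$. Let $\mathbf s_j(u)$ be the components of $\mathbf s$. Then
$$\operatorname{per}(uv^*+B)=\sum_j\langle\mathbf s_j(u),B^{\otimes j}\mathbf s_j(v)\rangle.$$
In particular, $\alpha_j(u)=\|\mathbf s_j(u)\|^2/\|\mathbf s_0(u)\|^2$ is the coefficient of $t^j$ in $F_u(t)/F_u(0)$. By Wick's formula, the homogeneous part of $\psi$ of degree $j$ has second moment $j!\,\alpha_j(u)\alpha_j(v)x^{-j}$. So
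$$\mathbb E_{\mathcal K}g^2\le18n^2\sum_{j=1}^mj\cdot j!\,\alpha_j(u)\alpha_j(v)\,x^{-j}.$$
Lemma 3(b) with $t=\frac12\sqrt{j/m}$ gives $\alpha_j\le C(4em/j)^{j/2}$. Thus the terms with $j\ge2$ sum to at most $\sum_{j\ge2}j(C/n)^j\le C/n^2$. The first term is $\alpha(u)\alpha(v)/x\le C\,D(u)/(mn)$. This proves the claim.

By the Bakry–Émery criterion, our Gaussian measure conditioned on a convex set satisfies the logarithmic Sobolev inequality $\operatorname{Ent}(f^2)\le2\,\mathbb E|\nabla f|^2$. We use two consequences of this inequality:

- $\mathbb Ee^{f-\mathbb Ef}\le\mathbb Ee^{|\nabla f|^2}$ (Bobkov and Götze, 1999).
- An $\ell$-Lipschitz function deviates from its mean by more than $r$ with probability at most $2e^{-r^2/(2\ell^2)}$ (see Ledoux, 2001).

For $\zeta\in\{\pm1,\pm i\}$, let $f_\zeta=3n\operatorname{Re}(\zeta(\psi-1))$. Then $|\nabla f_\zeta|=g$, and $\mathbb E_{\mathcal K}f_\zeta=0$ by circular symmetry. Moreover, $|\psi|^{2n}\le e^{2n|\psi-1|}\le\sum_\zeta e^{f_\zeta}$. The two claims now yield
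$$\mathbb E_{\mathcal K}|\psi|^{2n}\le4\,\mathbb E_{\mathcal K}e^{g^2}\le4e^{2\mathbb E_{\mathcal K}g^2}\,\mathbb E_{\mathcal K}e^{2(g-\mathbb E_{\mathcal K}g)^2}\le Ce^{C(n/m)D(u)}.$$

We multiply by $|\Phi(0)|^{2n}$ and integrate over $u$ and $v$. The main region contributes at most $C\,I(n(1-C/m))\,I(n)$, which is at most $C\,I(n)^2$ by (6). This proves (7) and the proposition. ∎

## B Additional Material for Section 4

Here we prove Proposition 3. We use one argument for $k\ge k_0$, where $k_0$ is a large constant depending on $\kappa$, and another one for $k<k_0$.

### B.1 Properties of a Single Vote

For a partial matching $S$, let $\mu[S]=\Pr_{\pi\sim\mu}(S\subseteq\pi)$. If $S+e$ is a matching with $e\notin S$, let $\mu[e\,|\,S]=\mu[S+e]/\mu[S]$. Conditioning on $S$ leaves a smaller matrix with entries in $[1,\kappa]$, so
$$\kappa^{-2}\le(m-|S|)\,\mu[e\,|\,S]\le\kappa^2.\tag{11}$$

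**Lemma 4.** *If $e,e'\notin S$ are distinct and $S+e+e'$ is a matching, then*
$$\big|\log\mu[e\,|\,S+e']-\log\mu[e\,|\,S]\big|\le\frac C{m-|S|}.$$
*Moreover, $V^\pi\le C\operatorname{per}(w)\,m^m/m!$ for each vote $\pi$.*

*Proof.* Let $P(R,T)$ be the permanent of $w$ restricted to rows $R$ and columns $T$. Suppose that $|R|=r$, $|T|=r+1$, $i_0\notin R$, and $j_0\notin T$. Consider the oscillation (maximum minus minimum) over $j\in T$ of
$$\log\frac{P(R+i_0,\,T+j_0-j)}{P(R,\,T-j)}.$$
Let $\omega_r$ be its supremum over all such choices and all matrices with entries in $[1,\kappa]$. Thus $\omega_0=0$.

Fix distinct $j,j'\in T$. Put $q_i=P(R-i,T-j-j')$ and $q'_i=P(R+i_0-i,T+j_0-j-j')$. Then
$$\frac{P(R,T-j)}{P(R,T-j')}=\frac{\sum_{i\in R}w_{ij'}q_i}{\sum_{i\in R}w_{ij}q_i}.$$
The ratio for the enlarged sets has the same form, with $q'$ in place of $q$ and with $i$ ranging over $R+i_0$. The numbers $q'_i$ are within a factor $\kappa$ of each other. So dropping the term $i=i_0$ changes each sum by a factor of at most $1+\kappa^2/r$.

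By transposition, $\log(q'_i/q_i)$ has oscillation at most $\omega_{r-1}$ on $R$. By the theorem of Birkhoff (1957), multiplying two positive vectors by a matrix with entries in $[1,\kappa]$ shrinks the oscillation of their log-ratio by a factor $(\kappa-1)/(\kappa+1)$. Hence
$$\omega_r\le\frac{\kappa-1}{\kappa+1}\,\omega_{r-1}+\frac{\kappa^2}r,$$
and so $\omega_r\le C/r$.

For the first statement, by (11) we may assume that $m-|S|$ is large. Let $e=(i,j)$ and $e'=(i_0,j_0)$. Let $R$ consist of the rows not covered by $S$, other than $i$ and $i_0$. Let $T$ consist of the uncovered columns other than $j_0$. As functions of $j\in T$, our two probabilities are proportional to $w_{ij}P(R,T-j)$ and $w_{ij}P(R+i_0,T+j_0-j)$. They sum to $1$ and $1-O(1/r)$, respectively. So they agree within a factor $e^{O(1/r)}$.

For the second statement, note that $V_{ij}=\operatorname{per}(w)/P([m]-i,[m]-j)$. Take $R=[m]-i-i'$ and $T=[m]-j_0$, where $j_0\ne j,j'$. Both $V_{ij}/V_{ij'}$ and $V_{i'j}/V_{i'j'}$ are within a factor $e^{\omega_{m-2}}$ of $P(R,T-j')/P(R,T-j)$. Thus $V_{ij}=e^{O(1/m)}V_{i1}V_{1j}/V_{11}$, and all the numbers $V^\pi$ agree within a constant factor. Finally, $\sum_\pi V^\pi Y^\pi=\operatorname{per}w$ and $\operatorname{per}Y\ge m!/m^m$. ∎

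Draw $\sigma$ from $\mu$, possibly conditioned on containing one given edge. Reveal its edges row by row, and let $\mathcal F_t$ be the information in the first $t$ rows.

**Lemma 5.** *For each $t$ we can couple $\sigma$ with a vote $\sigma'$ so that the following holds. Given $\mathcal F_t$, the vote $\sigma'$ has the distribution that $\sigma$ has given $\mathcal F_{t-1}$, and $L=|\sigma\setminus\sigma'|$ satisfies $\mathbb E[L^2\,|\,\mathcal F_t]\le C$.*

*Proof.* Copy the first $t-1$ rows and draw row $t$ afresh. If the result differs from that in $\sigma$, the two remaining submatrices have the same rows and differ in one column. Reveal the partner of this column in each vote. By (11), the two partners can be coupled to agree with probability at least $\kappa^{-2}$.

If they agree, the remaining submatrices are equal and we complete the two votes identically. Otherwise, the submatrices have the same columns and differ in one row, and we repeat the step with the roles exchanged. Thus $L-1$ is dominated by a geometric random variable. ∎

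In particular, the $t$-th difference of the Doob martingale of a function $F(\sigma)$ equals $\mathbb E[F(\sigma)-F(\sigma')\,|\,\mathcal F_t]$.

Let $0<p\le1/4$. For a matching $M$, let $M_p$ be the random subset that keeps each edge independently with probability $p$. Define
$$h(e,S)=\log\frac{(1-p)\,\mu[e\,|\,S]}{Y_e},\qquad\bar h(e,M)=\mathbb E\,h(e,M_p).$$
Suppose that a matching $S$ with $|S|<m$ consists of at most $m/4$ fixed edges together with a set $M_p$. By the Chernoff bound,
$$\mathbb E\,(m-|S|)^{-2}\le C/m^2.\tag{12}$$
With Lemma 4, this gives
$$|\bar h(e,M+e')-\bar h(e,M)|\le Cp/m.\tag{13}$$

**Lemma 6.** *Draw $\sigma$ from $\mu$ conditioned on $e\in\sigma$, and let $\bar h=\bar h(e,\sigma-e)$. Then $|\mathbb E\bar h|\le Cp/m$ and $\mathbb E\exp(cm\bar h^2/p^2)\le2$.*

*Proof.* By (13) and Lemma 5, the Doob martingale of $\bar h$ has differences at most $Cp/m$. By Azuma's inequality, $\bar h-\mathbb E\bar h$ is subgaussian with variance proxy $Cp^2/m$. So it suffices to bound the mean.

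Let $S=(\sigma-e)_p$ and $h=h(e,S)$. By the Efron–Stein inequality, Lemma 4, and (12), the variance of $h$ given $\sigma$ is at most $Cp/m$. Hence $\operatorname{Var}h\le Cp/m$. By (11) and (12), we have $h\ge-C$ and $\mathbb Eh\le C$. Therefore
$$0\le\log\mathbb Ee^{-(h-\mathbb Eh)}\le Cp/m.$$

On the other hand, we can compute $\mathbb Ee^{-h}$ exactly. For a matching $S_0$ that avoids both ends of $e$,
$$\Pr(S=S_0)\,e^{-h(e,S_0)}=p^{|S_0|}(1-p)^{m-2-|S_0|}\mu[S_0]=\frac{\Pr_{\pi\sim\mu}(\pi_p=S_0)}{(1-p)^2}.$$
The set $\pi_p$ avoids both ends of $e$ with probability $(1-Y_e)(1-p)^2+Y_e(1-p)$. So $\mathbb Ee^{-h}=1+Y_e\,p/(1-p)=1+O(p/m)$. It follows that $\mathbb E\bar h=\mathbb Eh=O(p/m)$. ∎

### B.2 Proof of Proposition 3 for $k\ge k_0$

We use the following bound for martingale differences $d_1,\dots,d_m$:
$$\mathbb Ee^{2\sum_td_t}\le\max_t\big(\mathbb Ee^{16md_t^2}\big)^{1/2}.\tag{14}$$
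To prove it, let $v_t$ be the conditional expectation of $d_t^2$ given the past. As in the work of Bercu and Touati (2008), the inequality $e^{x-x^2/2}\le1+x+x^2/2$ gives $\mathbb E\exp\sum_t(4d_t-8d_t^2-8v_t)\le1$. By the Cauchy–Schwarz inequality, the left side of (14) is at most $(\mathbb E\exp(8\sum_t(d_t^2+v_t)))^{1/2}$. Jensen's inequality now gives (14).

Let $p=1/k$ and $\varphi(S)=\log(\mu[S]/Y^S)$. By (11) and the bound $\prod_{i<j}m/(m-i)\le e^j$, we have $|\varphi(S)|\le C|S|$. Draw $\sigma\sim\mu$ and give its edges independent uniform colors from $[k]$. Let $S_1,\dots,S_k$ be the color classes. We expand the permanent according to which of the $k$ votes supplies each edge. This gives
$$\mathbb E\operatorname{per}(V\circ X_k)=\operatorname{per}(w)\,k^m\,\mathbb Ee^f,\qquad\text{where }\ f=\sum_{b=1}^k\varphi(S_b).\tag{15}$$

For a matching $M$, put $F(M)=k\,\mathbb E\varphi(M_p)$. Then $F=F(\sigma)$ is the conditional expectation of $f$ given $\sigma$, and
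$$\mathbb Ee^f\le e^{\mathbb Ef}\big(\mathbb Ee^{2(F-\mathbb EF)}\big)^{1/2}\big(\mathbb Ee^{2(f-F)}\big)^{1/2}.\tag{16}$$
We bound the three factors in turn.

**The mean.** For $0<q\le p$, Lemma 6 with parameter $q$ gives
$$\frac d{dq}\mathbb E\varphi(\sigma_q)=\sum_eY_e\,\mathbb E\Big[\log\frac{\mu[e\,|\,(\sigma-e)_q]}{Y_e}\ \Big|\ e\in\sigma\Big]=-m\log(1-q)+O(q).$$
Integrating, we obtain
$$\mathbb Ef=-\int_0^m\log\Big(1-\frac y{mk}\Big)dy+O(p)\le-\sum_{i=0}^{m-1}\log\Big(1-\frac i{mk}\Big)+Cp.$$
This says that $k^me^{\mathbb Ef}\le(m^m/m!)\,a_k\,e^{Cp}$.

**The fluctuations due to $\sigma$.** Let $H(\sigma)=\max_{e\in\sigma}|\bar h(e,\sigma-e)|$. By Lemma 6,
$$\mathbb E\exp(cmH^2/p^2)\le2\sum_eY_e=2m.$$
Since $kp=1$, we have $F(M+e)-F(M)=\bar h(e,M)-\log(1-p)$. Suppose that two votes $\sigma,\sigma'$ differ in $L$ edges. Building both from $\sigma\cap\sigma'$ and using (13), we get
$$|F(\sigma)-F(\sigma')|\le L\big(H(\sigma)+H(\sigma')\big)+CL^2p/m.$$
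By Lemma 5 and the Cauchy–Schwarz inequality, the Doob differences of $F$ satisfy
$$d_t^2\le C\big(\mathbb E[H^2\,|\,\mathcal F_t]+\mathbb E[H^2\,|\,\mathcal F_{t-1}]+p^2/m^2\big).$$
For large $k_0$, Jensen's inequality gives $\mathbb Ee^{16md_t^2}\le e^{Cp^2}\,\mathbb Ee^{CmH^2}\le m^{Cp^2}$. By (14), we have $\mathbb Ee^{2(F-\mathbb EF)}\le m^{Cp^2}$.

**The fluctuations due to the colors.** Fix $\sigma=\{e_1,\dots,e_m\}$ and reveal the colors $b_1,\dots,b_m$ of its edges in order. Let $d_t$ now denote the Doob differences of $f$. We can write
$$f=\sum_b\varphi(S_b-e_t)+h(e_t,S_{b_t}-e_t)-\log(1-p),$$
where the sum does not depend on $b_t$. Hence $d_t=G_t(b_t)-\frac1k\sum_bG_t(b)$, where
$$G_t(b)=\mathbb E[h(e_t,S_b-e_t)\,|\,b_1,\dots,b_{t-1}]-\bar h(e_t,\sigma-e_t).$$

The variable $G_t(b)$ is itself the value of a martingale:
$$G_t(b)=\sum_{s<t}\big(\mathbf 1[b_s=b]-p\big)\Delta_s.$$
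Here $\Delta_s$ is the expected effect on $h(e_t,S_b-e_t)$ of adding $e_s$ to $S_b$, given $b_1,\dots,b_{s-1}$. Let $\mathcal A_s$ be the event that no color occurs more than $m/4$ times among $b_1,\dots,b_{s-1}$. On $\mathcal A_s$ we have $|\Delta_s|\le C/m$, by Lemma 4 and (12).

Let $\widetilde G_t(b)$ be the above sum with its $s$-th term multiplied by $\mathbf 1[\mathcal A_s]$. It equals $G_t(b)$ on $\mathcal A_t$. Each of its increments $\chi$ has $|\chi|\le C/m$ and conditional variance at most $Cp/m^2$. Each of its partial sums $G$ has $|G|\le C$. For $0\le\beta\le128m$, the quantity $2\beta G\chi+\beta\chi^2$ is thus bounded, and a second-order expansion gives
$$\mathbb E\big[e^{\beta(G+\chi)^2}\,\big|\,\text{past}\big]\le\exp\big((\beta+Cp)G^2+Cp/m\big).$$
We iterate this backwards, starting from $\beta=64m$. For large $k_0$, the coefficient stays below $128m$. We obtain $\mathbb E\exp(64m\,\widetilde G_t(b)^2)\le e^{Cp}$.

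Since $b_t$ is independent of the earlier colors, convexity gives $\mathbb E\exp(16m\,d_t^2\,\mathbf 1[\mathcal A_t])\le e^{Cp}$. We apply (14) to the differences $d_t\mathbf 1[\mathcal A_t]$, whose sum is $f-F$ on $\mathcal A_m$. The event $\mathcal A_m$ fails with probability at most $k2^mp^{m/4}$, and we always have $|f-F|\le Cm$. So, for large $k_0$ and $m\ge16$,
$$\mathbb Ee^{2(f-F)}\le e^{Cp}+k\,(Cp^{1/4})^m\le e^{Cp}+p.$$

Substituting the three bounds into (16) and (15) proves the proposition for $k\ge k_0$. ∎

### B.3 Proof of Proposition 3 for $k<k_0$

By the second part of Lemma 4, it suffices to show that $\mathbb E\operatorname{per}X_k\le(Cm)^ka_k$.

Scale the rows and columns of $w$ to obtain a bistochastic matrix $\tilde w$, which defines the same culture. The row factors agree within a factor $\kappa$, and so do the column factors. Thus the entries of $\tilde w$ lie in $[\kappa^{-2}/m,\kappa^2/m]$, and each product of a row factor and a column factor is at most $\kappa^2/m$. Let $s_1\ge s_2\ge\cdots$ be the singular values of $\tilde w$. Then $s_1=1$ and $s_2\le1-\kappa^{-2}$. By tameness, $\sum_ls_l\le\kappa^3$.

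Write $\tilde w=O_1\Sigma O_2^{\mathsf T}$ for its singular value decomposition. For $b\in[k]$ and $a\in\{0,1\}$, take independent standard complex Gaussian vectors $z^{ba}$. Put $\xi^{ba}=O_1\Sigma^{1/2}z^{ba}$ and $\zeta^{ba}=O_2\Sigma^{1/2}z^{ba}$. Define
$$\Psi(\xi_i)=\sum_{b=1}^k\xi_i^{b1}\prod_{b'\ne b}\xi_i^{b'0},$$
and define $\Psi(\zeta_j)$ in the same way.

The number $\operatorname{per}X_k$ counts the pairs of ordered partitions $(I_b)$ of the rows and $(T_b)$ of the columns such that the $b$-th vote matches $I_b$ onto $T_b$ for each $b$. For a single $b$, this event has probability
$$\frac{\operatorname{per}\tilde w[I_b,T_b]\cdot\operatorname{per}\tilde w[I_b^c,T_b^c]}{\operatorname{per}\tilde w}.$$
So Wick's formula gives
$$(\operatorname{per}\tilde w)^k\,\mathbb E\operatorname{per}X_k=\mathbb E\prod_i\Psi(\xi_i)\prod_j\overline{\Psi(\zeta_j)}.\tag{17}$$

The function $\Psi$ is a symmetric $k$-linear form on $\mathbb C^2$ with nonnegative coefficients. By the theorem of Banach (1938), its maximum over unit arguments is attained when all the arguments are equal. The square of this maximum is therefore
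$$\lambda=\max_{0\le y\le1}k^2y(1-y)^{k-1}=k(1-1/k)^{k-1}.$$

Let $Q_b=\|\xi^{b0}\|^2+\|\xi^{b1}\|^2=\|\zeta^{b0}\|^2+\|\zeta^{b1}\|^2$. By the AM–GM inequality, each of the two products in (17) has modulus at most $\lambda^{m/2}\prod_b(Q_b/m)^{m/2}$. The $Q_b$ are independent, and
$$\mathbb E\Big(\frac{Q_b}m\Big)^m=\frac{m!}{m^m}\,[t^m]\prod_l(1-s_lt)^{-2}\le\frac{m!}{m^m}(m+1)\prod_{l\ge2}(1-s_l)^{-2}\le Cm\,\frac{m!}{m^m}.$$

Since $\operatorname{per}\tilde w\ge m!/m^m$, equation (17) yields $\mathbb E\operatorname{per}X_k\le(Cm)^k\lambda^m$. Finally, $\binom{mk}m\le\big(k^k/(k-1)^{k-1}\big)^m$, so $\lambda^m\le a_k$. This completes the proof. ∎
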